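\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of well-posedness for fully coupled forward-backward stochastic differential equations driven by sub-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
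\maketitle

\begin{abstract}
Zhang and Chen stated an existence and uniqueness theorem, with an a priori estimate, for monotone fully coupled forward-backward stochastic differential equations (FBSDEs) driven by a sub-diffusion. We treat these equations by one explicit contraction on a Hilbert space, with no method of continuation and no auxiliary coupled equation. Their statement needs a correction: in the natural filtration of the sub-diffusion, existence fails whenever the subordinator has jumps. Under their hypotheses we prove uniqueness and the estimate as stated, and existence after an orthogonal martingale is added to the backward equation. That martingale vanishes if the subordinator has no jumps, or if the filtration is enlarged by the time change.
\end{abstract}

\section{Introduction}\label{S1}

A fully coupled FBSDE joins an equation with an initial condition to an equation with a terminal condition, the coefficients of each depending on both unknowns. The Hamiltonian systems of stochastic control are the standard examples. A sub-diffusion is a Brownian motion run on an independent clock that pauses at random times. Zhang and Chen \cite{ZC} initiated the study of fully coupled FBSDEs driven by such a process. The purpose of this paper is to give a short proof of their main result, \cite[Theorem 3.5]{ZC}, in the form in which it is true.

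For Brownian noise, Antonelli \cite{An} solved coupled FBSDEs on short time intervals, and Ma, Protter and Yong \cite{MPY} solved non-degenerate Markovian ones on arbitrary intervals. Monotone equations with random coefficients were solved by Hu and Peng \cite{HP}, Yong \cite{Y} and Peng and Wu \cite{PW} by the method of continuation; see also the implicit scheme of Hamad\`ene \cite{Ha}. The argument of \cite{ZC} is a continuation argument. It solves a linear FBSDE by means of an existence theorem for backward equations, and deforms it into the given equation in small steps. Each step is a Picard iteration whose iterates solve coupled FBSDEs. Uniqueness and the a priori estimate are then proved separately.

Our proof takes the integrands of the forward equation and the solution of the backward equation as independent unknowns. The FBSDE becomes an equation $G(w)=0$, where $G$ is computed by integration, conditional expectation and orthogonal projection. One integration by parts shows that $G$ is strongly monotone. Hence $w\mapsto w-\rho G(w)$ is a contraction for small $\rho>0$, whatever the time horizon. Existence, uniqueness and the estimate follow together.

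The last step is Zarantonello's classical argument \cite{Za}, and the duality behind the integration by parts goes back to Bismut \cite{Bi}. The closest earlier work known to us is that of Meynard \cite{Me}. For numerical purposes, he characterizes solutions of monotone FBSDEs with additive noise as zeros of a monotone operator on a Hilbert space of controls; he proves well-posedness by a separate argument. Keyworth \cite{Ke} uses the same duality in a general filtration, for forward equations without noise, and obtains existence by continuation. What we add is the operator \eqref{e:G}. It requires no coefficient to be inverted and allows the diffusion coefficient to depend on all the unknowns. Its stabilizing term is in the spirit of augmented Lagrangian methods \cite{FG}.

\medskip

We now describe the setting. Let $S$ be a subordinator with $S_0=0$, drift $\kappa>0$ and L\'evy measure $\nu$, and let $L_t:=\inf\{r>0:S_r>t\}$. Let $B$ be a standard Brownian motion independent of $S$. Fix $0\le a<T<\infty$ and $x_0\in\R$, and write
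$$
A_t:=L_{(t-a)^+},\qquad X_t:=B_{A_t}.
$$
The equation of \cite{ZC} is
\begin{equation}\label{e:ZC}
\left\{\begin{aligned}
dx_t&=b(t,x_t,y_t)\,dt+\delta(t,x_t,y_t,z_t)\,dA_t+\sigma(t,x_t,y_t,z_t)\,dX_t,\\
-dy_t&=g(t,x_t,y_t)\,dt+h(t,x_t,y_t,z_t)\,dA_t-z_t\,dX_t,\\
x(0)&=x_0,\qquad y_T=\phi(x_T),
\end{aligned}\right.
\end{equation}
and solutions are sought there in the natural filtration $\FF'$ of $X$.

\emph{The existence assertion of \cite[Theorem 3.5]{ZC} is false as stated whenever $\nu\ne0$}, even for deterministic affine coefficients; see Theorem \ref{T:main}(iii). Its proof relies on a martingale representation theorem for $X$ in $\FF'$, \cite[Theorem 4.1]{ZC1}, which fails in that case. We therefore allow an orthogonal martingale $N$ in the backward equation, as is usual in general filtrations \cite{EH}, and put no further condition on the coefficients. If martingale representation holds, then $N=0$ and our theorem gives every conclusion of \cite[Theorem 3.5]{ZC} for \eqref{e:ZC} itself. This is so in $\FF'$ when $\nu=0$, and for every $\nu$ in the filtration enlarged by $L$. Zhang and Chen use an enlargement of this kind for backward equations in their later paper \cite{ZC2}.

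As in \cite{ZC}, processes are real-valued and the dependence of the coefficients on $\omega$ is not displayed. Results of \cite{ZC,ZC1} are numbered as in the arXiv versions.

Section \ref{S2} fixes the filtrations and determines in which of them martingale representation holds. Section \ref{S3} states and proves the theorem. The proof of well-posedness uses from Section \ref{S2} only the standard facts \eqref{e:A} and \eqref{e:KW}.

\section{Preliminaries on the sub-diffusion}\label{S2}

Since $S_{r'}-S_r\ge\kappa(r'-r)$ for $r\le r'$, the process $A$ is continuous and
\begin{equation}\label{e:A}
0\le dA_t\le\kappa^{-1}dt .
\end{equation}
Given $L$, the process $X$ is centered Gaussian with independent increments and variance $A_t$. In particular it is square integrable, with quadratic variation $A$.

Call a filtration $\FF=\{\sF_t\}$ \emph{admissible} if it satisfies the usual conditions and $X$ is an $\FF$-martingale. By the preceding remark, the following two filtrations are admissible:
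\begin{itemize}
\item $\FF'=\{\sF'_t\}$, the usual augmentation of $\sigma(X_s:s\le t)$;
\item $\wt\FF=\{\wt\sF_t\}$, the usual augmentation of $\sigma(L)\vee\sigma(X_s:s\le t)$.
\end{itemize}
They coincide when $\nu=0$, because $L$ is then deterministic.

For an admissible $\FF$, let $L^2(dt)$ and $L^2(dA)$ be the Hilbert spaces of $\FF$-progressively measurable processes on $[0,T]$ with $\E\int_0^Tp_t^2\,dt<\infty$ and $\E\int_0^Tp_t^2\,dA_t<\infty$, respectively. Let $\sN$ be the space of square integrable c\`adl\`ag $\FF$-martingales $N$ on $[0,T]$ with $N_0=0$ and $[N,X]=0$. We use the Kunita--Watanabe decomposition (\cite{KW}, \cite[Section IV.3]{Pr}), which is an orthogonal projection in $L^2$: every square integrable c\`adl\`ag $\FF$-martingale $m$ on $[0,T]$ can be written uniquely as
\begin{equation}\label{e:KW}
m_t=m_0+\int_0^tz_s\,dX_s+N_t,\qquad z\in L^2(dA),\quad N\in\sN,
\end{equation}
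and $\E m_T^2=\E m_0^2+\E\int_0^Tz_t^2\,dA_t+\E N_T^2$. We say that $\FF$ has the \emph{representation property} if $\sN=\{0\}$.

The next two lemmas serve only to decide whether $N$ can be dropped. The first is a version of \cite[Theorem 2.2]{ZC2}, with the classical proof by exponentials \cite[Section V.3]{RY}.

\begin{lemma}\label{L:rep}
The filtration $\wt\FF$ has the representation property.
\end{lemma}

\pf Let $N\in\sN$ and $T':=T+1$. Take a deterministic step function $f$ on $[0,T']$ and a bounded $\sigma(L)$-measurable variable $\zeta$. By \eqref{e:A}, $\mathcal E_t:=\exp(\int_0^tf\,dX-\frac12\int_0^tf^2dA)$ is a square integrable martingale, and $\zeta':=\zeta\exp(\frac12\int_0^{T'}f^2dA)$ is bounded and $\wt\sF_0$-measurable. Therefore
$$
\E\Big[N_T\,\zeta\exp\Big(\int_0^{T'}f\,dX\Big)\Big]
=\E[N_T\zeta'\mathcal E_{T}]
=\E\Big[N_T\Big(\zeta'+\int_0^T\zeta'f\mathcal E\,dX\Big)\Big]=0 .
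$$
By uniqueness of Laplace transforms and the monotone class theorem, $N_T$ is orthogonal to every square integrable function of $L$ and $(X_s)_{s\le T'}$. Since $N_T$ is such a function, $N=0$. \qed

The second lemma is an instance of the known failure of martingale representation for non-Gaussian Ocone martingales; see \cite{VY}.

\begin{lemma}\label{L:norep}
Let $\nu\ne0$ and $\FF=\FF'$. Then $e^{-A_T}$ is not of the form $\zeta+\int_0^Tz_t\,dX_t$ with $\zeta$ an $\sF'_0$-measurable variable and $z\in L^2(dA)$.
\end{lemma}

\pf Suppose that it is. By \eqref{e:A}, $(X_s)_{s\le t}$ is determined by $(B_r,S_r)_{r\le t/\kappa}$. So $\sF'_0$ is trivial by Blumenthal's zero-one law, and $\zeta$ is a constant. The stochastic integral is the same in $\FF'$ and in $\wt\FF$: this is clear for simple integrands and extends by isometry. Its conditional mean given $\wt\sF_0$ is thus zero. As $A_T$ is $\wt\sF_0$-measurable, we get $e^{-A_T}=\zeta$, so $A_T$ is constant.

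However, $A_T=L_{T-a}>0$ a.s., by right continuity of $S$ at $0$. Choose $\theta>0$ with $\nu(\theta,\infty)>0$. For each $r>0$, with positive probability $S$ makes more than $T/\theta$ jumps larger than $\theta$ before time $r$. Hence $\PP(A_T\le r)>0$ for every $r>0$, a contradiction. \qed

The proof of \cite[Theorem 4.1]{ZC1} breaks down where it asserts that the variables $\mathcal E_T$ span a dense subspace of $L^2(\sF'_T)$. Each has conditional mean $1$ given $L$, so all are orthogonal to $A_T-\E A_T$.

\section{Existence and uniqueness for the FBSDE}\label{S3}

Fix an admissible filtration $\FF$. For fixed values of the space variables, the coefficients $b,g,\delta,\sigma,h$ are $\FF$-progressively measurable and $\phi$ is $\sF_T$-measurable. We study
\begin{equation}\label{e:FB}
\left\{\begin{aligned}
x_t&=x_0+\int_0^tb(s,x_s,y_s)\,ds+\int_0^t\delta(s,\Theta_s)\,dA_s+\int_0^t\sigma(s,\Theta_s)\,dX_s,\\
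y_t&=\phi(x_T)+\int_t^Tg(s,x_s,y_s)\,ds+\int_t^Th(s,\Theta_s)\,dA_s-\int_t^Tz_s\,dX_s-(N_T-N_t),
\end{aligned}\right.
\end{equation}
where $\Theta:=(x,y,z)$. Below, $\Delta$ denotes the difference between the values of a quantity at two arguments.

\begin{hypothesis}\label{H}
\begin{enumerate}
\item[\rm(i)] The coefficients $b,g,\delta,\sigma,h,\phi$ are Lipschitz in the space variables for the Euclidean norm, with a constant $K\ge1$ independent of $(\omega,t)$, and
$$
J:=x_0^2+\E\Big[\phi(0)^2+\int_0^T(b^2+g^2)(t,0,0)\,dt+\int_0^T(\delta^2+\sigma^2+h^2)(t,0,0,0)\,dA_t\Big]<\infty .
$$
\item[\rm(ii)] There is $c>0$ such that a.s., for all $t$ and any two points $(x,y,z)$ and $(x',y',z')$,
\begin{align}
\Delta g\,\Delta x-\Delta b\,\Delta y&\ge c\,(|\Delta x|^2+|\Delta y|^2),\label{m1}\\
\Delta h\,\Delta x-\Delta\delta\,\Delta y-\Delta\sigma\,\Delta z&\ge c\,(|\Delta x|^2+|\Delta y|^2+|\Delta z|^2).\label{m2}
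\end{align}
\item[\rm(iii)] $\phi$ is non-decreasing in $x$.
\end{enumerate}
\end{hypothesis}

For $\FF=\FF'$ this is \cite[Hypothesis 3.1]{ZC}. The square integrability of the coefficients at the origin is written there without the time integrals. We read it as $J<\infty$, since $J$ is the quantity on the right side of the estimate in \cite[Theorem 3.5]{ZC}.

\begin{definition}\rm
Let $\sM_a[0,T]:=L^2(dt)\times L^2(dt)\times L^2(dA)$. A \emph{solution of \eqref{e:FB}} is a pair $(\Theta,N)\in\sM_a[0,T]\times\sN$ for which \eqref{e:FB} holds a.s.\ for all $t\in[0,T]$. A \emph{solution of \eqref{e:ZC}} is a triple $\Theta$ such that $(\Theta,0)$ solves \eqref{e:FB}. Uniqueness is understood up to indistinguishability for $x,y,N$, and $dA\,d\PP$-a.e.\ for $z$.
\end{definition}

\begin{theorem}\label{T:main}
Let $\FF$ be admissible and $0\le a<T<\infty$.
\begin{enumerate}
\item[\rm(i)] Under Hypothesis \ref{H}, equation \eqref{e:FB} has a unique solution, and for a constant $C_0=C_0(T,\kappa,K,c)$,
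\begin{equation}\label{e:est}
\E\Big[\sup_{t\le T}(x_t^2+y_t^2)+\int_0^Tz_t^2\,dA_t+N_T^2\Big]\le C_0J .
\end{equation}
\item[\rm(ii)] Under Hypothesis \ref{H}, equation \eqref{e:ZC} has at most one solution, and any solution satisfies \eqref{e:est}. A solution exists if $\FF$ has the representation property. This is the case for $\FF=\wt\FF$, and for $\FF=\FF'$ when $\nu=0$.
\item[\rm(iii)] If $\nu\ne0$ and $\FF=\FF'$, then the coefficients
$$
b=\delta=-y,\qquad g=h=x,\qquad\sigma=-z,\qquad\phi(x)=x+1
$$
satisfy Hypothesis \ref{H}, but \eqref{e:ZC} has no solution.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The letter $C$ stands for constants depending only on $T,\kappa,K,c$. We work in the Hilbert space
$$
\sH:=L^2(dt)\times L^2(dA)\times L^2(dA),\qquad
\langle u,v\rangle:=\E\int_0^Tu^1v^1\,dt+\E\int_0^T(u^2v^2+u^3v^3)\,dA,
$$
where the superscripts on $u$ and $v$ label components. For $u\in\sH$ set
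$$
(Iu)_t:=\int_0^tu^1\,ds+\int_0^tu^2\,dA+\int_0^tu^3\,dX .
$$
By \eqref{e:A} and the inequalities of Cauchy--Schwarz and Doob,
\begin{equation}\label{e:I}
\E\sup_{t\le T}|(Iu)_t|^2\le C\|u\|^2 .
\end{equation}
The first lemma identifies the adjoint of $I$.

\begin{lemma}\label{L:dual}
Let $\xi\in L^2(\sF_T)$, $p\in L^2(dt)$ and $q\in L^2(dA)$. There is a unique triple $(y,z,N)$, with $y$ adapted and c\`adl\`ag, $z\in L^2(dA)$ and $N\in\sN$, such that
\begin{equation}\label{e:back}
y_t=\xi+\int_t^Tp\,ds+\int_t^Tq\,dA-\int_t^Tz\,dX-(N_T-N_t),\qquad t\in[0,T].
\end{equation}
It is linear in $(\xi,p,q)$ and satisfies
\begin{equation}\label{e:bd}
\E\Big[\sup_{t\le T}y_t^2+\int_0^Tz^2\,dA+N_T^2\Big]\le C\,\E\Big[\xi^2+\int_0^Tp^2\,dt+\int_0^Tq^2\,dA\Big].
\end{equation}
Moreover, for every $u\in\sH$,
\begin{equation}\label{e:dual}
\langle(y,y,z),u\rangle=\E\Big[\xi\,(Iu)_T+\int_0^Tp\,Iu\,dt+\int_0^Tq\,Iu\,dA\Big].
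\end{equation}
\end{lemma}

\pf Put $m_t:=y_t+\int_0^tp\,ds+\int_0^tq\,dA$. Equation \eqref{e:back} says exactly that
$$
m_t=\E\Big[\xi+\int_0^Tp\,ds+\int_0^Tq\,dA\;\Big|\;\sF_t\Big]
$$
and that $(z,N)$ is the pair associated with $m$ by \eqref{e:KW}. This gives existence, uniqueness and linearity. The bound \eqref{e:bd} follows from \eqref{e:A} and the inequalities of Cauchy--Schwarz and Doob.

The process $k:=Iu$ is continuous, $k_0=0$ and $d[k,y]=u^3z\,dA$. Integration by parts gives
$$
\xi k_T=\int_0^T(yu^1-pk)\,dt+\int_0^T(yu^2+zu^3-qk)\,dA+\int_0^Ty_-u^3\,dX+\int_0^Tk\,dm .
$$
The last two terms have mean zero by the Burkholder--Davis--Gundy inequality, because $\sup|y|\,(\int_0^T|u^3|^2dA)^{1/2}$ and $\sup|k|\,[m]_T^{1/2}$ are products of square integrable variables. Taking expectations yields \eqref{e:dual}. \qed

Assume Hypothesis \ref{H}. Given $w=(u,v)\in\sH\times\sH$, let $x:=x_0+Iu$, and let $(y,z,N)$ be the triple of Lemma \ref{L:dual} for
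$$
\xi=\phi(x_T),\qquad p=g(\cdot,x,v^1),\qquad q=h(\cdot,x,v^2,v^3).
$$
We call $(x,y,z,N)$ the \emph{output} of $w$. Define
$$
U(w):=\big(b(\cdot,x,v^1),\ \delta(\cdot,x,v^2,v^3),\ \sigma(\cdot,x,v^2,v^3)\big),\qquad V(w):=(y,y,z).
$$
The Lipschitz condition, \eqref{e:A}, \eqref{e:I} and \eqref{e:bd} show that these objects are well defined, that $U$ and $V$ are Lipschitz maps from $\sH\times\sH$ to $\sH$, and that
\begin{equation}\label{e:growth}
\|U(w)\|^2+\|V(w)\|^2+\E\Big[\sup_{t\le T}(x_t^2+y_t^2)+\int_0^Tz^2\,dA+N_T^2\Big]\le C\,(J+\|w\|^2).
\end{equation}
Solving the FBSDE will amount to solving $u=U(w)$ and $v=V(w)$. These two equations are equivalent to $G(w)=0$, where $G:\sH\times\sH\to\sH\times\sH$ is given by
\begin{equation}\label{e:G}
G(w):=\Big(V(w)-v+\eps\big(u-U(w)\big),\ \ u-U(w)\Big),\qquad\eps:=\frac{c}{2K^2}.
\end{equation}
The residual of the equation for $v$ is placed in the component of $u$, and conversely. This makes the mixed terms cancel in the next proof. The term with $\eps$ supplies coercivity in $u$.

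\begin{lemma}\label{L:mono}
The map $G$ is Lipschitz, and for any two points of $\sH\times\sH$,
\begin{equation}\label{e:mono}
\langle\Delta G,\Delta w\rangle\ge\frac\eps2\,\|\Delta w\|^2 .
\end{equation}
\end{lemma}

\pf The map $G$ is Lipschitz because $U$ and $V$ are. The two terms $\pm\langle\Delta u,\Delta v\rangle$ cancel in the left side of \eqref{e:mono}, so
$$
\langle\Delta G,\Delta w\rangle=\langle\Delta V,\Delta u\rangle-\langle\Delta U,\Delta v\rangle+\eps\langle\Delta u-\Delta U,\Delta u\rangle .
$$
Put $D:=\|\Delta v\|^2+\E\int_0^T|\Delta x|^2(dt+dA)$. Since $\Delta x=I\Delta u$, identity \eqref{e:dual} and Hypothesis \ref{H}(ii)--(iii) give
\begin{align*}
\langle\Delta V,\Delta u\rangle-\langle\Delta U,\Delta v\rangle
&=\E[\Delta\phi\,\Delta x_T]+\E\int_0^T(\Delta g\,\Delta x-\Delta b\,\Delta v^1)\,dt\\
&\quad+\E\int_0^T(\Delta h\,\Delta x-\Delta\delta\,\Delta v^2-\Delta\sigma\,\Delta v^3)\,dA\ \ge\ cD .
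\end{align*}
The Lipschitz condition gives $\|\Delta U\|^2\le2K^2D$, whence
$$
\eps\langle\Delta u-\Delta U,\Delta u\rangle\ge\frac\eps2\|\Delta u\|^2-\frac\eps2\|\Delta U\|^2\ge\frac\eps2\|\Delta u\|^2-\frac c2D .
$$
Add the two inequalities, and use $D\ge\|\Delta v\|^2$ and $c\ge\eps$. \qed

\noindent{\bf Proof of Theorem \ref{T:main}.} (i) Let $\mu:=\eps/2$, let $\Lambda>\mu$ be a Lipschitz constant of $G$, and let $\rho:=\mu/\Lambda^2$. By \eqref{e:mono},
$$
\|\Delta w-\rho\,\Delta G\|^2\le(1-2\rho\mu+\rho^2\Lambda^2)\|\Delta w\|^2=(1-\mu^2/\Lambda^2)\|\Delta w\|^2 .
$$
Thus $w\mapsto w-\rho G(w)$ is a contraction, and $G$ has exactly one zero $w^*$. The relations $u=U(w)$ and $v=V(w)$ hold at $w^*$. Substituting them in the definition of the output shows that the output of $w^*$ solves \eqref{e:FB}.

Conversely, let $(x,y,z,N)$ be any solution. Set
$$
u:=\big(b(\cdot,x,y),\ \delta(\cdot,\Theta),\ \sigma(\cdot,\Theta)\big),\qquad v:=(y,y,z).
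$$
Both belong to $\sH$, by \eqref{e:A} and Hypothesis \ref{H}(i). The forward equation reads $x=x_0+Iu$. The backward equation and the uniqueness in Lemma \ref{L:dual} then show that $(x,y,z,N)$ is the output of $w=(u,v)$. Hence $G(w)=0$, so $w=w^*$. This proves uniqueness.

Finally, \eqref{e:mono} at the points $w^*$ and $0$ gives $\mu\|w^*\|\le\|G(0)\|$, and \eqref{e:growth} at $w=0$ gives $\|G(0)\|^2\le CJ$. Now \eqref{e:growth} at $w=w^*$ yields \eqref{e:est}.

\smallskip
(ii) Solutions of \eqref{e:ZC} are the solutions of \eqref{e:FB} with $N=0$. So the assertion follows from (i) and Lemma \ref{L:rep}.

\smallskip
(iii) Hypothesis \ref{H} holds with $K=c=1$. If $(x,y,z)$ solved \eqref{e:ZC}, then $r:=y-x$ would satisfy $dr=r\,(dt+dA)+2z\,dX$ and $r_T=1$. Integration by parts would give
$$
e^{-A_T}=e^{T}r_0+\int_0^T2e^{T-t-A_t}z_t\,dX_t ,
$$
contrary to Lemma \ref{L:norep}. \qed

\begin{remark}\rm
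Parts (i) and (ii) also hold under \cite[Hypothesis 3.8]{ZC}, in which the left sides of \eqref{m1}--\eqref{m2} have the opposite sign and $\phi$ is non-increasing. Passing to the unknowns $(x,-y,-z,-N)$ reduces that case to Hypothesis \ref{H}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{An} F. Antonelli, Backward-forward stochastic differential equations. {\it Ann. Appl. Probab.} {\bf 3} (1993), 777--793.

\bibitem{Bi} J.-M. Bismut, Conjugate convex functions in optimal stochastic control. {\it J. Math. Anal. Appl.} {\bf 44} (1973), 384--404.

\bibitem{EH} N. El Karoui and S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations. In {\it Backward Stochastic Differential Equations}, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 27--36.

\bibitem{FG} M. Fortin and R. Glowinski, {\it Augmented Lagrangian Methods}. North-Holland, 1983.

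\bibitem{Ha} S. Hamad\`ene, Backward-forward SDE's and stochastic differential games. {\it Stochastic Process. Appl.} {\bf 77} (1998), 1--15.

\bibitem{HP} Y. Hu and S. Peng, Solution of forward-backward stochastic differential equations. {\it Probab. Theory Related Fields} {\bf 103} (1995), 273--283.

\bibitem{Ke} M. Keyworth, A class of coupled forward-backward systems under general filtrations. arXiv:2611.27662 (2026).

\bibitem{KW} H. Kunita and S. Watanabe, On square integrable martingales. {\it Nagoya Math. J.} {\bf 30} (1967), 209--245.

\bibitem{MPY} J. Ma, P. Protter and J. Yong, Solving forward-backward stochastic differential equations explicitly: a four step scheme. {\it Probab. Theory Related Fields} {\bf 98} (1994), 339--359.

\bibitem{Me} C. Meynard, Extragradient methods for mean field games of controls and mean field type FBSDEs. arXiv:2602.14621 (2026).

\bibitem{PW} S. Peng and Z. Wu, Fully coupled forward-backward stochastic differential equations and applications to optimal control. {\it SIAM J. Control Optim.} {\bf 37} (1999), 825--843.

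\bibitem{Pr} P. Protter, {\it Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{VY} L. Vostrikova and M. Yor, Some invariance properties (of the laws) of Ocone's martingales. {\it S\'eminaire de Probabilit\'es XXXIV}, Lecture Notes in Math. 1729, Springer, 2000, 417--431.

\bibitem{Y} J. Yong, Finding adapted solutions of forward-backward stochastic differential equations: method of continuation. {\it Probab. Theory Related Fields} {\bf 107} (1997), 537--572.

\bibitem{Za} E. H. Zarantonello, Solving functional equations by contractive averaging. Technical Report 160, Mathematics Research Center, University of Wisconsin, 1960.

\bibitem{ZC1} S. Zhang and Z.-Q. Chen, Stochastic maximum principle for sub-diffusions and its applications. arXiv:2305.03676 (2023).

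\bibitem{ZC} S. Zhang and Z.-Q. Chen, Fully coupled forward-backward stochastic differential equations driven by sub-diffusions. arXiv preprint, November 2023.

\bibitem{ZC2} S. Zhang and Z.-Q. Chen, Mean-field stochastic differential equations driven by sub-diffusions and their control problem. arXiv:2609.22883 (2026).

\end{thebibliography}

\end{document}
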